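# Deciding first-order definability for unranked ordered trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider first-order logic on finite unranked ordered trees, with the child relation and either the next-sibling relation or the sibling order. For both signatures, we prove that one can decide whether a regular tree language is definable. Benedikt and Segoufin had obtained this for ranked trees and for unordered trees. First, we characterize the definable languages by a condition on siblings, aperiodicity, and closure under certain swaps. Then, we decide closure under swaps by a reduction to pointlike sets on words. Finally, we prove a converse: first-order separation of word languages reduces to definability of tree languages. Definability is therefore PSPACE-hard with the sibling order and coNP-hard with next-sibling, even when transitions are given by monoids.

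## 1 Introduction

Which regular languages can be defined in first-order logic? For words, the question has effective answers. With the linear order, the definable languages are those with an aperiodic syntactic monoid [13, 7]. With the successor relation alone, they are the locally threshold testable languages, which also form a decidable class [2, 17].

For trees, the main result of this kind is due to Benedikt and Segoufin [3] and dates from 2005. They consider first-order logic with the child relation and without the descendant relation. They show that a regular language is definable exactly when it is aperiodic and closed under *guarded swaps*, which exchange parts of a tree at nodes that look alike up to some depth. They also show that this is decidable. Their theorem covers ranked trees and unranked *unordered* trees, as does the later characterization of the locally testable tree languages [9].

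This leaves out trees that are both unranked and ordered, the standard model of XML documents [6]. Definability is decidable for some two-variable logics on these trees [10]. To our knowledge, no algorithm was known for first-order logic with the child relation and a sibling relation.

There are two obstacles. First, the usual binary encoding does not preserve the logic, because it puts children arbitrarily far from their parent. Second, two nodes may look alike although their children form different words. Deciding which automaton states occur at such nodes is a separation problem for word languages, and it recurs at every level of the tree. We prove the following results.

- We **characterize** the definable languages, both with next-sibling and with the sibling order.
- We show that the characterization is **decidable**. The algorithm uses the computability of pointlike sets on words as a black box.
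- We show that this dependence on word separation is **inherent**, by reducing separation on words to definability on trees. The resulting lower bounds contrast with the polynomial-time test of [3].

The swaps come from [3], as does the plan of rearranging a tree and then pumping it. On words, both go back to [17]. We reprove the rearrangement statements in the form that we need. Sets of indistinguishable states also play a role in [10]. The lower bounds use a device of Place and Zeitoun [12], who mark the transitions of an automaton with tags that the logic cannot tell apart.

**Organization.** Section 2 fixes terminology and states the main theorem. Sections 3, 4 and 5 treat the three points above. The longer proofs are given in full in the appendices.

## 2 Preliminaries

This section introduces the logics and states the result on words that the algorithm relies on. Throughout, $\sigma$ is either the successor relation $+1$ or the order $<$. Two numbers are *equal up to threshold $m$* when they are equal or both at least $m$.

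### 2.1 Words and inseparability

We write $\mathrm{FO}(\sigma)$ for first-order logic on words with letter predicates, equality and $\sigma$. We write $u\equiv_r v$ when $u$ and $v$ satisfy the same sentences of quantifier rank at most $r$. This equivalence has finite index and determines letter counts up to threshold $r$. It is preserved by letter-to-letter maps, a fact that we use without mention.

A finite family of languages is *inseparable* when, for every $r$, some $\equiv_r$-class meets all its members. Two languages are inseparable exactly when no $\mathrm{FO}(\sigma)$ language contains one and is disjoint from the other.

**Theorem 1 (known).** *For both choices of $\sigma$, it is decidable whether a finite family of regular word languages is inseparable.*

This is usually stated as the computability of *pointlike sets*; see [1] for the translation. For $<$, it is due to Henckell [5], with another proof in [11]. For $+1$, it follows from [2, 16, 14, 15], as recorded in the introduction of [8].

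### 2.2 Trees and definability

**Trees.** A *tree* over a finite alphabet $A$ is an expression $a(t_1\cdots t_n)$, where $a\in A$, $n\ge0$ and the $t_i$ are trees. A *context* is a tree in which one leaf is replaced by a hole. The hole alone is the *trivial* context. We write $Ct$ and $CD$ for the results of putting a tree $t$ or a context $D$ in the hole of $C$. For a context with two holes, we write $C[t,t']$.

**Values.** Let $L$ be a tree language. Trees $t,t'$ have the same *value* when $Ct\in L\Leftrightarrow Ct'\in L$ for all contexts $C$. Let $Q$ be the set of values. There are maps $\delta_a:Q^*\to Q$ such that
$$\mathrm{val}(a(t_1\cdots t_n))=\delta_a(\mathrm{val}(t_1)\cdots\mathrm{val}(t_n)).$$
The language is *regular* when $Q$ is finite and the maps $\delta_a$ factor through a morphism into a finite monoid. These data form the minimal automaton of $L$, which can be computed from any automaton for $L$.

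A context $C$ induces a map $\mathrm{val}(C):Q\to Q$. These maps form a finite monoid $V$. It is computable, being generated by the maps $p\mapsto\delta_a(upv)$. The set of maps induced by two-hole contexts is computable as well. Up to the order of the arguments, they are the maps $(p,q)\mapsto x(\delta_a(u\,y(p)\,v\,z(q)\,w))$ with $x,y,z\in V$ and $u,v,w\in Q^*$.

**Logic.** The logic $\mathrm{FO}(\downarrow,\sigma)$ quantifies over nodes. It has label predicates, equality, the child relation $\downarrow$, and the relation $\sigma$ between children of a common parent.

**Theorem 2.** *For both choices of $\sigma$, it is decidable whether a regular language of unranked ordered trees is definable in $\mathrm{FO}(\downarrow,\sigma)$.*

## 3 Characterizing definability

In this section, we give three conditions that together are equivalent to definability. Their effectiveness is the subject of Section 4.

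### 3.1 The characterization

**Types.** We define equivalences $\sim_{\ell,r}$ on trees by induction on $\ell$. All trees are $\sim_{0,r}$-equivalent. Two trees are $\sim_{\ell+1,r}$-equivalent when their roots have the same label and the words listing the $\sim_{\ell,r}$-classes of their immediate subtrees are $\equiv_r$-equivalent.

We write $\sim_k$ for $\sim_{k,k}$ and call its classes *$k$-types*. The type of a node is that of its subtree. The following properties hold by induction on $\ell$. For the last one, relativize word formulas to the children of a node.

**Fact 3.** *The equivalence $\sim_{\ell,r}$ has finite index, is preserved by contexts, and becomes finer as $\ell$ and $r$ grow. Each class is definable, as a property of nodes, in $\mathrm{FO}(\downarrow,\sigma)$.*

**Swaps.** A *$k$-swap* is a transformation of one of two kinds.

- *Horizontal:* replace $C[t,t']$ by $C[t',t]$, where $t\sim_k t'$.
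- *Vertical:* replace $CD_1ED_2t$ by $CD_2ED_1t$, where $D_1t\sim_k D_2t$ and $ED_1t\sim_k t$.

The one-hole contexts may be trivial. By Fact 3, the inverse of a $k$-swap is a $k$-swap, and every node keeps its $k$-type during a swap. The $k$-type of the whole tree is also unchanged. If $L$ is closed under $k$-swaps, then they preserve values, since they can be performed inside any context.

**Theorem 4.** *A regular tree language $L$ is definable in $\mathrm{FO}(\downarrow,\sigma)$ if and only if:*

1. *every language $\delta_a^{-1}(p)\subseteq Q^*$ is definable in $\mathrm{FO}(\sigma)$;*
2. *there is $\omega\ge1$ such that $x^\omega=x^{\omega+1}$ for all $x\in V$;*
3. *$L$ is closed under $k$-swaps for some $k\ge1$.*

### 3.2 The conditions are necessary

Assume that $L$ is definable. Fix a label $a$, a context $C$, and a tree $t_p$ of each value $p$. The tree $C\,a(t_{p_1}\cdots t_{p_n})$ is first-order interpretable in the nonempty word $p_1\cdots p_n$. Each position carries a copy of its tree $t_p$, and the first position also carries $C$ and the $a$-node. Hence the words for which this tree lies in $L$ form an $\mathrm{FO}(\sigma)$ language. Finitely many contexts distinguish all values, so $\delta_a^{-1}(p)$ is a Boolean combination of such languages. This proves Condition 1.

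Similarly, $CD^nt$ is interpretable in a unary word of length $n\ge1$. Definable unary languages are finite or cofinite, so $\mathrm{val}(D)^n(p)$ is eventually constant for every $p$. This proves Condition 2.

Condition 3 follows from the next proposition, proved in Appendix A.1.

**Proposition 5.** *For every $q$, there is $k$ with the following property. If $s\sim_k s'$, and $s,s'$ have the same number of nodes of each $k$-type, then they satisfy the same $\mathrm{FO}(\downarrow,\sigma)$ sentences of rank $q$.*

### 3.3 The conditions are sufficient

Assume the three conditions, and fix $\omega$ and $k$. We call the $k$-types *sorts* and write $\Gamma$ for their set. The *color* of a tree is the pair made of its sort and its value. Let $P$ be the set of colors of trees. We apply $\delta_a$ to words over $P$ by forgetting sorts.

The argument rests on four statements, proved in Appendices A.2 to A.5. The first says that the order of the children matters only through their sorts.

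**Lemma 6.** *There are $m,r\ge1$ such that $\delta_a(u)=\delta_a(v)$ for all $a$, whenever $u,v\in P^*$ have the same letter counts up to threshold $m$ and have $\equiv_r$-equivalent words of sorts.*

This lets us forget the order. Put $N=2m|Q|+2$, and increase $r$ so that $r\ge\max(k,N)$.

**Profiles.** A *profile* is a pair $b=(a,W)$, where $a\in A$ and $W$ is an $\equiv_r$-class of $\Gamma^*$. Let $B$ be the finite set of profiles. The profile of a node consists of its label and the class of the word of sorts of its children. It determines the sort of the node, written $\mathrm{sort}(b)$. For each sort $c$, it also determines the *arity* $\mathrm{ar}_b(c)=\min(N,|w|_c)$, where $w\in W$.

**Sketches.** A *sketch* is a finite unordered tree labeled by profiles and satisfying the following constraint. A node labeled $b$ has exactly $\mathrm{ar}_b(c)$ children of sort $c$ if $\mathrm{ar}_b(c)<N$, and at least $N$ such children otherwise. In the second case, the node is *open for $c$*.

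Every tree has a sketch, obtained by labeling nodes with their profiles and forgetting the order. In a sketch context, each hole has a prescribed sort. A *loop* is a sketch context whose hole and root have the same sort. Swaps of sketches are defined as for trees, with equality of sorts in place of $\sim_k$.

**Lemma 7.** *One can give every sketch a color in $P$, whose sort is that of its root, so that:*

- *(a) the sketch of a tree has the color of that tree;*
- *(b) the color of a sketch depends only on its root profile and on the numbers, up to threshold $m$, of children of the root of each color;*
- *(c) swaps preserve colors;*
- *(d) if $D$ is a loop, the color of a sketch $CD^ns$ is the same for all $n\ge\omega$.*

**Proposition 8.** *Two sketches with the same root sort and the same number of nodes of each profile have the same color.*

It remains to replace exact counts by threshold counts. The *census* of a sketch $s$ is the vector $\langle s\rangle\in\mathbb N^{B\sqcup\Gamma}$ defined as follows. Its coordinate $b$ is the number of nodes labeled $b$. Its coordinate $c$ is the *surplus* of sort $c$: the sum, over all nodes, of the number of children of sort $c$ minus the arity for $c$.

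**Proposition 9.** *There is $n$ such that two sketches have the same color whenever they have the same root sort and their censuses are coordinatewise equal up to threshold $n$.*

We can now finish the proof of Theorem 4. By Lemma 7(a) and Proposition 9, $L$ is a Boolean combination of conditions of three forms:

- the root has sort $c$;
- at least $i$ nodes have profile $b$;
- the surplus of sort $c$ is at least $i$.

The first two are definable by Fact 3. The third says that, for some decomposition $i=i_1+\dots+i_j$ into positive integers, there are distinct nodes $x_1,\dots,x_j$ such that each $x_l$ has at least $N+i_l$ children of sort $c$. It is definable too.

## 4 Deciding closure under swaps

In this section, we prove Theorem 2. Condition 2 of Theorem 4 can be checked in $V$. Condition 1 is decidable by applying Theorem 1 to a language and its complement. It remains to decide Condition 3, where the difficulty is the quantification over $k$.

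### 4.1 Unavoidable pairs

The set of *items* is $\mathcal I=Q\sqcup(V\times\{1,2\})$. Given two reference trees $t_1,t_2$, we associate to each set $\gamma$ of trees the items
$$I(\gamma)=\{\mathrm{val}(t)\mid t\in\gamma\}\ \cup\ \{(\mathrm{val}(D),j)\mid Dt_j\in\gamma\}.$$
We call $t$, respectively $Dt_j$, a *witness* of the item.

A pair $(X_1,X_2)$ of subsets of $\mathcal I$ is *unavoidable* when, for every $k$, there are reference trees $t_1,t_2$ whose $k$-types $\gamma_1,\gamma_2$ satisfy $X_1\subseteq I(\gamma_1)$ and $X_2\subseteq I(\gamma_2)$.

**Lemma 10.** *Condition 3 fails if and only if one of the following holds.*

- *There are $p,q\in Q$ and a two-hole context $C$ such that $\mathrm{val}(C)(p,q)\ne\mathrm{val}(C)(q,p)$ and $(\{p,q\},\emptyset)$ is unavoidable.*
- *There are $p\in Q$ and $x_1,y,x_2\in V$ such that $x_1yx_2(p)\ne x_2yx_1(p)$ and $(\{p,(y,2)\},\{(x_1,1),(x_2,1)\})$ is unavoidable.*

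*Proof.* Condition 3 fails exactly when, for every $k$, some $k$-swap changes a value. Every $(k+1)$-swap is a $k$-swap, and the pieces of a swap have finitely many possible values. So we may take the kind of swap and the values of its pieces to be independent of $k$.

For horizontal swaps, this is the first assertion. For vertical swaps, take $t_1=t$ and $t_2=D_1t$ to obtain the second. Conversely, the second assertion provides $t\sim_k t_1$, $Et_2\sim_k t_1$ and $D_1t_1\sim_k t_2\sim_k D_2t_1$, with the prescribed values. By Fact 3, these pieces form a vertical $k$-swap. ∎

Lemma 10 involves finitely many pairs, and we can list them. Hence it suffices to decide unavoidability.

### 4.2 Certificates

We say that a sequence of items *produces* an item under a label $a$ in two cases.

- A sequence of values $p_1,\dots,p_n$ produces $\delta_a(p_1\cdots p_n)$.
- A sequence $p_1,\dots,p_{l-1},(x,j),p_{l+1},\dots,p_n$ produces $(x',j)$, where $x'(p)=\delta_a(p_1\cdots p_{l-1}\,x(p)\,p_{l+1}\cdots p_n)$.

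Thus, placing witnesses of the sequence below a root labeled $a$ gives a witness of the produced item.

A *certificate* consists of:

- a set $Z$ with at most $2^{|\mathcal I|}+2$ elements;
- two elements $z_1,z_2\in Z$, possibly equal;
- for each $z\in Z$, a label $a_z\in A$ and a set $J(z)\subseteq\mathcal I$.

An item of $J(z)$ is *active at $z$* unless it is $(\mathrm{id},j)$ and $z=z_j$. For an item $i$ active at $z$, let $K_{z,i}\subseteq Z^*$ consist of the words $y_1\cdots y_n$ such that some sequence in $J(y_1)\times\dots\times J(y_n)$ produces $i$ under $a_z$. These languages are effectively regular, because $\delta_{a_z}$ factors through a finite monoid.

The certificate is *valid* when, for every $z$, the family of the languages $K_{z,i}$ with $i$ active at $z$ is inseparable.

**Theorem 11.** *A pair $(X_1,X_2)$ is unavoidable if and only if there is a valid certificate with $X_1\subseteq J(z_1)$ and $X_2\subseteq J(z_2)$.*

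The proof is in Appendix B. The guards of a vertical swap are cyclic, since $E$ leads from one type to the other and $D_1,D_2$ lead back. The inactive items account for this: they allow a context to end exactly where the type of a reference tree reappears.

Up to renaming, there are finitely many certificates, and their validity is decidable by Theorem 1. So unavoidability is decidable. Together with Lemma 10 and Theorem 4, this proves Theorem 2.

## 5 Lower bounds

In this section, we reduce separation on words to definability on trees. A tree language is *given by monoids* when the input is a deterministic bottom-up automaton whose transition maps factor through a finite monoid, given by its multiplication table.

**Theorem 12.** *$\mathrm{FO}(\sigma)$-separability of languages given by nondeterministic word automata reduces in polynomial time to $\mathrm{FO}(\downarrow,\sigma)$-definability of tree languages given by monoids.*

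Separability is PSPACE-hard for $\mathrm{FO}(<)$, by applying [4] to a deterministic automaton and its complement. Inseparability is NP-hard for $\mathrm{FO}(+1)$ [8]. This gives the following corollary.

**Corollary 13.** *For tree languages given by monoids, definability is PSPACE-hard for $\mathrm{FO}(\downarrow,<)$ and coNP-hard for $\mathrm{FO}(\downarrow,+1)$.*

As in [12], we tag each letter with the transition that reads it, which keeps the monoid small. Here, the tags are themselves encoded by runs of the two automata. The logic can then read them exactly when the languages are separable.

*Proof of Theorem 12.* Let $\mathcal A_0,\mathcal A_1$ be automata over $\Sigma$, with disjoint state sets and languages $K_0,K_1$. If both accept the empty word, output a fixed undefinable language. Otherwise, let $e_1,\dots,e_n$ list all their transitions. We add four labels $0,1,\circ,\sharp$ and define two kinds of trees by mutual induction.

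- A *$\beta$-tree*, for $\beta\in\{0,1\}$, is a leaf labeled $\beta$, or a tree $\circ(t_1\cdots t_l)$ in which each $t_j$ is an $e_{i_j}$-tree and $e_{i_1}\cdots e_{i_l}$ is an accepting run of $\mathcal A_\beta$.
- An *$e_i$-tree* is a tree $a(t_1\cdots t_n)$, where $a$ is the letter of $e_i$, the tree $t_i$ is a $1$-tree, and the others are $0$-trees.

Let $L$ consist of the trees $\sharp(t_0t_1)$ with $t_0$ a $0$-tree and $t_1$ a $1$-tree.

An automaton for $L$ has the states $0,1,e_1,\dots,e_n$, an accepting state and a sink. Accepting runs are recognized by the monoid of pairs of states of $\mathcal A_0,\mathcal A_1$, with a zero and an identity added. The other words to be recognized are $\varepsilon$, $01$ and the words $0^{i-1}10^{n-i}$. They are recognized by the monoid of their factors with a zero added. The product of the two monoids can be computed in polynomial time.

Suppose that a sentence $\psi$ holds on $K_1$ and fails on $K_0$. Define the *apparent bit* of a $\circ$-node as the truth value of $\psi$ on the labels of its children, and that of a leaf $0$ or $1$ as its label. Define the *apparent transition* of a $\Sigma$-node from the apparent bits of its $n$ children. A sentence of $\mathrm{FO}(\downarrow,\sigma)$ can require every node to obey the above rules, with apparent bits and transitions in place of the true ones. By induction on height, the apparent data are correct in every subtree that obeys these rules. So this sentence defines $L$.

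Suppose now that $K_0,K_1$ are inseparable. Fix $k$ and words $w_\beta\in K_\beta$ with $w_0\equiv_k w_1$. We show by induction on $\ell$ that some $0$-tree and some $1$-tree are $\sim_{\ell,k}$-equivalent. For $\ell=0$, take leaves. Given such a pair for $\ell$, use it to build an $e_i$-tree for each $i$. Any two of these with the same root label are $\sim_{\ell,k}$-equivalent. Accepting runs on $w_0$ and $w_1$ therefore give a pair for $\ell+1$.

For $\ell=k$, we obtain a $k$-swap from $\sharp(t_0t_1)\in L$ to $\sharp(t_1t_0)\notin L$. Since $k$ was arbitrary, $L$ is not definable by Theorem 4. ∎

## 6 Conclusion

We have shown that first-order definability is decidable on unranked ordered trees, with the child relation and either sibling relation. Separation on words enters in both directions: the algorithm calls its version for finite families, and its version for pairs reduces to the tree problem.

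We have not optimized the algorithm, and we do not know whether the bounds of Corollary 13 are tight. Two further questions are whether the results extend to modular quantifiers, which [3] handles in its setting, and whether separation is decidable for the two tree logics studied here.

## A Appendix to Section 3

### A.1 Proof of Proposition 5

We describe a strategy for Duplicator in the Ehrenfeucht–Fraïssé game on $s$ and $s'$.

Write $x^j$ for the $j$-th ancestor of a node $x$, when it exists, with $x^0=x$. Consider a tuple $\bar x=(x_0,\dots,x_h)$ in which $x_0$ is the root, and let $U_n(\bar x)=\{x_i^j\mid i\le h,\ j\le n\}$. The *$n$-word* of a node lists, for each child $v$, its $n$-type and its *marks*. The marks of $v$ are the pairs $(i,j)$ with $j<n$ and $v=x_i^j$.

Tuples $\bar x$ in $s$ and $\bar x'$ in $s'$ are *$n$-matched* when:

- for $j\le n$, the node $x_i^j$ exists exactly when $(x'_i)^j$ does, and $x_i^j\mapsto(x_i')^j$ is a well-defined bijection $f:U_n(\bar x)\to U_n(\bar x')$;
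- for every $u\in U_n(\bar x)$, the nodes $u$ and $f(u)$ have the same label and $\equiv_n$-equivalent $n$-words.

In particular, $u\sim_n f(u)$. Tuples that are $n$-matched remain so when $n$ decreases. Tuples that are $2$-matched define a partial isomorphism, since the relation $\sigma$ between two marked siblings is expressed in rank $2$.

**Copying a path.** Suppose that $u\sim_M u'$ with $M\ge2$, and let $v$ be a child of $u$. One round of the word game yields a child $v'$ of $u'$ such that the words of $(M-1)$-types of children, with $v$ and $v'$ marked, are $\equiv_{M-1}$-equivalent. In particular, $v\sim_{M-1}v'$.

Hence, if $u\sim_{2n+1}u'$, any downward path of at most $n$ steps from $u$ can be *copied* from $u'$. Corresponding nodes have the same label. Their words of $n$-types of children, with the next node of the path marked, are $\equiv_n$-equivalent.

**Claim.** *Let $n\ge2$ and $M=3n+1$. Suppose that $s,s'$ have equally many nodes of each $M$-type and that $\bar x,\bar x'$ are $M$-matched, via $f$. For every node $y$ of $s$, there is $y'$ such that $(\bar x,y)$ and $(\bar x',y')$ are $n$-matched.*

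*Case 1: no $y^j$ with $j\le n$ lies in $U_{2n}(\bar x)$.* Since the root lies in this set, $y^n$ exists. The map $f$ restricts to a bijection $U_{2n}(\bar x)\to U_{2n}(\bar x')$ that preserves $M$-types. By counting, there is $z'\notin U_{2n}(\bar x')$ with $z'\sim_M y^n$. Copy the path from $y^n$ to $y$, starting at $z'$, and let $y'$ be the end of the copy.

*Case 2: there is a least $g\le n$ with $y^g\in U_{2n}(\bar x)$.* Write $y^g=x_i^j$ with $j\le2n$. For $l\le n-g$, we have $y^{g+l}=x_i^{j+l}$ and $j+l<M$. These nodes are therefore handled by $f$, and their new marks duplicate marks already present in the $M$-words. If $g=0$, take $y'=f(y)$.

Otherwise, play $y^{g-1}$ in the game on the $M$-words of $y^g$ and $f(y^g)$. The answer is a child $z'$ of $f(y^g)$ with the same $M$-type and the same marks. The two words remain $\equiv_{M-1}$-equivalent once these children receive a new mark. Since $y^{g-1}\notin U_{2n}(\bar x)$, equality of marks gives $z'\notin U_{2n}(\bar x')$. Copy the path from $y^{g-1}$ to $y$, starting at $z'$, and let $y'$ be the end of the copy.

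In both cases, the copy avoids $U_n(\bar x')$, since otherwise $z'$ would lie in $U_{2n}(\bar x')$. The original path avoids $U_n(\bar x)$. So the extended map is a bijection, and the $n$-words along the two paths contain no old marks. All other new marks were accounted for in Case 2. This proves the claim, which also holds with $s$ and $s'$ exchanged.

Set $n_0=2$, $n_{i+1}=3n_i+1$ and $k=n_q+1$. If $s\sim_k s'$, the roots are $n_q$-matched. The claim lets Duplicator play $q$ rounds and end with $2$-matched tuples. ∎

### A.2 Proof of Lemma 6

It suffices to treat one language $K\subseteq P^*$ that is a fiber of some $\delta_a$, and then take the largest constants. By Condition 1, $K$ is definable in $\mathrm{FO}(\sigma)$. By horizontal swaps, it is closed under permuting letters of the same sort. Let $\eta$ be its syntactic morphism. The syntactic monoid is aperiodic [13, 7], so there is $h\ge1$ with $g^h=g^{h+1}$ for all its elements $g$.

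**Changing one letter.** Let $p\ne q$ be colors of the same sort. Given a word, regard the positions carrying $p$ or $q$ as blanks, and suppose that there are $n$ of them. When the blanks are filled with $p$ and $q$, membership in $K$ depends only on the number $i$ of letters $p$. We claim that there is a constant $m$ such that $i$ and $i+1$ give the same answer whenever $m\le i\le n-m$.

For two blanks, consider the factor from the first one, included, to the second one, excluded. Associate to it two images under $\eta$: one with all its blanks filled by $q$, and one with its first blank filled by $p$ and the others by $q$. By Ramsey's theorem, there is $m\ge h+2$ such that any $m$ blanks contain $h+2$ blanks for which all pairs have the same images $(e,g)$. Any three of these blanks show that $ge=g$.

Choose such blanks among the first $m$. They delimit $h+1$ consecutive factors, which together contain fewer than $m$ blanks. Fill these factors with $q$, except for a letter $p$ at the start of each of the first $h$ factors. The image is $g^he=g^h$. Putting a letter $p$ at the start of the last factor as well gives $g^{h+1}=g^h$. There are enough other blanks to place $i-h$ further letters $p$, identically in both fillings. This proves the claim.

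**Writing a formula.** Fix $\theta:P\to\{0,\dots,m\}$. For each sort having a color $q$ with $\theta(q)=m$, choose one such color as the *default*.

Let $u$ have letter counts $\theta$ up to threshold $m$, and let $w$ be its word of sorts. By the claim, we may change occurrences of each nondefault color $p$ into the default of its sort until exactly $\theta(p)$ remain, without affecting membership in $K$. Up to permuting letters of the same sort, the result is determined by $w$ and $\theta$. So $u\in K$ if and only if $w$ has the following property:

> There are distinct positions, $\theta(p)$ of the sort of $p$ for each nondefault $p$, such that writing these colors at these positions and default colors elsewhere gives a word of $K$.

Sorts without a default have no position left to fill. The number of chosen positions is bounded and $K$ is definable, so this property is expressed by an $\mathrm{FO}(\sigma)$ sentence. Let $r$ bound the ranks of these sentences over all $\theta$. ∎

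### A.3 Proof of Lemma 7

Consider a sketch node with profile $b=(a,W)$, and fix $w\in W$. Suppose that at most two children are *distinguished* and that the others already have colors. We build a list of children, with omissions and repetitions allowed, such that:

- its word of sorts is $w$;
- each distinguished child occurs exactly once;
- among the other children, the count of each color is unchanged up to threshold $m$.

Treat each sort $c$ separately. If $\mathrm{ar}_b(c)<N$, use every child of sort $c$ once. Otherwise, there are at least $N-2\ge m|Q|$ undistinguished children of sort $c$, so some color $p$ occurs at least $m$ times among them. Keep the distinguished children, and keep $m$ other children of each color, or all of them if there are fewer. This uses at most $m|Q|+2\le N\le|w|_c$ positions. Fill the remaining positions of sort $c$ with copies of an undistinguished child of color $p$.

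We define colors bottom-up. Build the list with no distinguished child, let $u$ be its word of colors, and give the node the color $(\mathrm{sort}(b),\delta_a(u))$. This is the color of a tree, since every letter of $u$ is. By Lemma 6, any word with sorts in $W$ and the same counts up to threshold $m$ gives the same result. This proves (a) and (b).

Now take a sketch context with at most two holes. Apply the construction at every node, bottom-up, distinguishing the children that contain holes. The result is an ordinary context with the same holes. By Lemma 6, it acts in the same way as the sketch context on colors of the prescribed sorts.

Applying this to each piece of a swap of sketches gives a $k$-swap of trees with the same colors before and after. So (c) follows from Condition 3. Applying it to a loop shows that (d) follows from Condition 2. ∎

### A.4 Proof of Proposition 8

Let $s,s'$ be the two sketches. Identify their nodes by a bijection that preserves profiles.

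**Step 1: equalizing the numbers of children.** Let $x\ne y$ be open for $c$, and suppose that $x$ has more than $N$ children of sort $c$. We show how to decrease this number by one and increase that of $y$ by one. The color of the sketch and all other numbers of children of a given sort will be unchanged.

At least $N$ children of $x$ of sort $c$ do not contain $y$ in their subtree. Among them, $2m+1$ have a common color $p$. Likewise, $y$ has $m$ children of sort $c$ that do not contain $x$. All these subtrees are disjoint. Swap $m$ of the former with the latter.

Now $x$ has at least $m+1$ children of color $p$ that do not contain $y$, and $y$ has at least $m$ children of color $p$. Move one of these children from $x$ to $y$. By Lemma 7(b), this last move changes no color.

For each sort $c$ for which some node is open, choose one such node $y_c$. In both sketches, move all the surplus of sort $c$ to $y_c$. Every other node then has exactly as many children of sort $c$ as its arity. The number for $y_c$ is determined by the root sort and the total number of nodes of sort $c$. So each node now has the same number of children of each sort in $s$ and in $s'$.

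**Step 2: rearranging.** Give each node one *slot* per child, with the sort of that child. Add a root slot, which belongs to no node. Each sketch is described by a sort-preserving bijection from slots to nodes. A slot is *wrong* if its occupants in $s$ and $s'$ differ. By Lemma 7(c), it suffices to show that if there is a wrong slot, some swap of $s$ reduces the number of wrong slots.

For a node $v$, let $\pi(v)$ be the occupant in $s'$ of the slot that $v$ occupies in $s$. This is a sort-preserving permutation, and it moves exactly the nodes occupying wrong slots. Below, ancestors and depths refer to $s$ unless stated otherwise.

If some $v$ and $\pi(v)$ have disjoint subtrees, swap them horizontally. This corrects one slot and affects only one other, which was wrong.

Otherwise, every $v$ is comparable with $\pi(v)$. A deepest node $v$ of a nontrivial cycle of $\pi$ has $\pi(v)$ as a strict ancestor. Among all nodes $v$ with this property, choose one for which $x=\pi(v)$ is deepest. Let $\Pi$ be the path from $x$ to the parent of $v$, both included. Let $u$ be a node of $\Pi$ of least depth in $s'$.

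In $s'$, the node $u$ has no parent in $\Pi$, whereas $x$ does. So $u\ne x$. In $s$, the parent of $u$ therefore lies in $\Pi$, whereas $v'=\pi^{-1}(u)$ has no parent in $\Pi$. It follows that $v'\ne u$.

The node $v'$ is comparable with $u$. It cannot be below $u$, because $\pi(v')=u$ is deeper than $x$. So it is above $u$. Having no parent in $\Pi$, it is $x$ or an ancestor of $x$.

The nodes $v',x,u,v$ thus lie in this order on a branch. The nodes $v',u$ have the same sort, and so do $x,v$. Let $D_1,E,D_2$ be the three contexts between consecutive nodes of this list, and perform the vertical swap. It puts $u$ in the slot of $v'$ and $x$ in the slot of $v$, which corrects both. It affects only the slots of $v',x,u,v$, all of which were wrong. This includes the case $v'=x$, where $D_1$ is trivial. ∎

### A.5 Proof of Proposition 9

Suppose that, for every $n$, there are sketches $s_n,s'_n$ with the same root sort, censuses equal up to threshold $n$, and different colors. Pass to a subsequence on which the root sort is constant and, for some set $F$ of coordinates:

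- the coordinates in $F$ tend to infinity in both sequences;
- every other coordinate takes one constant value in both sequences.

Let $s$ be a term of the first sequence whose census is positive on $F$.

Call $e\in\mathbb N^{B\sqcup\Gamma}$ *balanced* if it vanishes outside $F$ and, for each sort $c$,
$$\sum_{\mathrm{sort}(b)=c}e(b)\;=\;e(c)+\sum_{b\in B}e(b)\,\mathrm{ar}_b(c).$$
A census satisfies the same equations, with $1$ added on the right for the root sort. By Dickson's lemma, there are finitely many minimal nonzero balanced vectors $e_1,\dots,e_j$. Every balanced vector is a sum of these.

**Realizing $e_i$.** Take $e_i(b)$ nodes of each profile $b$, each with $\mathrm{ar}_b(c)$ slots of each sort $c$. Add $e_i(c)$ free slots of sort $c$. By the equations, there is a sort-preserving bijection from slots to nodes. Each connected component of the resulting graph yields a balanced vector, so by minimality there is only one component. Since every node occupies exactly one slot, there are two possibilities.

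- The component has a cycle. Cutting an edge of the cycle gives a loop. Its root profile lies in $F$ and hence occurs in $s$. So the loop can be inserted in $s$.
- The component is a sketch hanging from a free slot of some sort $c\in F$. Then $s$ has positive surplus of sort $c$, so some node of $s$ is open for $c$. The component can be attached there as an extra child.

In both cases, the operation adds $e_i$ to the census, and it can be repeated at the same place.

**Comparing colors.** For all $n_1,\dots,n_j\ge0$, we obtain a sketch with the root sort of $s$ and census $\langle s\rangle+\sum_i n_ie_i$. By Proposition 8, all such sketches have a common color $\kappa(n_1,\dots,n_j)$.

Let $h=\max(m,\omega)$. We may perform the $n_i$ operations for $e_i$ last and at one place. Lemma 7(d), for a loop, and Lemma 7(b), for an extra child, then show that $\kappa$ does not depend on $n_i$ once $n_i\ge h$.

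For large $n$, the vector $\langle s_n\rangle-\langle s\rangle-h\sum_i e_i$ is nonnegative, and hence balanced. So $s_n$ has color $\kappa(h,\dots,h)$. The same holds for $s'_n$, a contradiction. ∎

## B Appendix to Section 4

We prove the two directions of Theorem 11.

### B.1 From a certificate to trees

Fix a valid certificate and $k\ge1$. For each $z$, choose words $w_{z,i}\in K_{z,i}$, one per active item $i$, that are pairwise $\equiv_k$-equivalent. Let $w_z$ be one of them, or the empty word if no item is active at $z$.

Let $R_0(z)$ be a leaf labeled $a_z$. If $w_z=y_1\cdots y_n$, let
$$R_{\ell+1}(z)=a_z(R_\ell(y_1)\cdots R_\ell(y_n)).$$
By induction on $\ell$, the $\sim_{\ell,k}$-class of $R_d(z)$ is the same for all $d\ge\ell$. Call it $\gamma_\ell(z)$. Take the reference trees $t_j=R_k(z_j)$. It suffices to prove that, for all $\ell\le k$ and all $z$,
$$J(z)\subseteq I(\gamma_\ell(z)).$$
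Indeed, $\gamma_k(z_j)$ is the $k$-type of $t_j$.

For $\ell=0$, the class contains all trees, and every item has a witness. Assume the inclusion for some $\ell<k$, and let $i\in J(z)$.

If $i$ is inactive, then $i=(\mathrm{id},j)$ and $z=z_j$. The tree $t_j\in\gamma_{\ell+1}(z)$, with the trivial context, is a witness.

If $i$ is active, write $w_{z,i}=y_1\cdots y_n$ and choose items $i_l\in J(y_l)$ producing $i$. By induction, each $i_l$ has a witness in $\gamma_\ell(y_l)$. Placing these below a root labeled $a_z$ gives a witness of $i$. Its word of $\sim_{\ell,k}$-classes of children is $\gamma_\ell(w_{z,i})$, which is $\equiv_k$-equivalent to $\gamma_\ell(w_z)$. So this witness lies in $\gamma_{\ell+1}(z)$. ∎

### B.2 From trees to a certificate

Assume that $(X_1,X_2)$ is unavoidable. Up to renaming, only finitely many families $(K_{z,i})_i$ arise from certificates. Choose $k>2^{|\mathcal I|}$ so large that each of these families is inseparable as soon as one $\equiv_k$-class meets all its members. Take reference trees $t_1,t_2$ witnessing unavoidability for this $k$.

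For $\ell\le k$, let $\mathcal D_\ell$ consist of all subsets of the sets $I(\gamma)$, where $\gamma$ ranges over the $\sim_{\ell,k}$-classes. These families decrease with $\ell$ and have at most $2^{|\mathcal I|}$ members. Hence $\mathcal D_\ell=\mathcal D_{\ell+1}$ for some $\ell<k$.

Let $z_1,z_2$ be the $\sim_{\ell+1,k}$-classes of $t_1,t_2$. Let $Z$ consist of these two classes and, for each set of the form $I(\gamma)$ with $\gamma$ a $\sim_{\ell+1,k}$-class, one class giving that set. Put $J(z)=I(z)$, and let $a_z$ be the common root label of the trees in $z$. This is a certificate. Since $z_j$ contains the $k$-type of $t_j$, we have $X_j\subseteq J(z_j)$.

It remains to check validity. As $\mathcal D_\ell=\mathcal D_{\ell+1}$, there is a map $\rho$ from $\sim_{\ell,k}$-classes to $Z$ such that $I(\gamma)\subseteq J(\rho(\gamma))$ for every class $\gamma$.

Fix $z\in Z$ and an item $i$ active at $z$, and choose a witness of $i$ in $z$. If the witness has the form $Dt_j$, then $D$ is nontrivial, since otherwise $i=(\mathrm{id},j)$ and $z=z_j$. So, in all cases, the immediate subtrees of the witness are witnesses of a sequence of items producing $i$ under $a_z$.

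Let $u_i$ be the word of $\sim_{\ell,k}$-classes of these subtrees. By the choice of $\rho$, we have $\rho(u_i)\in K_{z,i}$. All the chosen witnesses lie in $z$, so the words $u_i$ are pairwise $\equiv_k$-equivalent, and so are the words $\rho(u_i)$. By the choice of $k$, the family $(K_{z,i})_i$ is inseparable. The certificate is valid. ∎
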